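\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[The Hamiltonian density property of monopole spaces]
{The Hamiltonian density property\\ of monopole spaces and Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CM$ be a complex affine Poisson variety. A regular function on $\CM$ is
called complete if its Hamiltonian flow exists for all complex times. We prove
that the complete functions generate $\CC[\CM]$ as a Lie algebra when $\CM$ is
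the moduli space of $G$-monopoles of any charge, for any almost simple group
$G$. We prove the same for every smooth symplectic Coulomb branch of a quiver
without loops, and for every Coulomb branch, smooth or not, of a quiver of
finite or affine type. The symplectic manifolds among these varieties have the
Hamiltonian and the symplectic density properties. This extends the theorem of
Andrist and Huang on Calogero--Moser spaces. In all cases the Hamiltonian
automorphisms act infinitely transitively on each symplectic leaf.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $\CM$ be an irreducible complex affine Poisson variety, and let
$A=\CC[\CM]$. We call $a\in A$ {\em complete} if all the integral curves of the
vector field $\{a,\cdot\}$ extend to entire maps $\CC\to\CM$. This is the case,
for instance, if the derivation $\{a,\cdot\}$ is locally nilpotent. Let
$L\subset A$ be the Lie subalgebra generated by the complete functions. Only
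linear combinations and brackets are allowed here, not products.

A smooth symplectic $\CM$ has the {\em algebraic Hamiltonian density property}
if $L=A$. It has the {\em algebraic symplectic density property} if the complete
algebraic symplectic vector fields generate the Lie algebra of all algebraic
symplectic vector fields. In the holomorphic versions one asks for a dense
subalgebra. These properties are the hypotheses of the symplectic
Anders\'en--Lempert theorem \cite[Theorem 12]{ah1}, which approximates symplectic
isotopies of Runge domains by global symplectic automorphisms. See \cite{fk} for
a survey of this theory.

\subsection{}
It is an open problem to determine which symplectic manifolds have these
properties, and few examples are known. Forstneri\v c \cite{f} treated
$\CC^{2n}$ in 1996. Deng and Wold \cite{dw} proved the Hamiltonian density
property for closed coadjoint orbits. Andrist and Huang proved it for
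Calogero--Moser spaces \cite{ah1}, for their traceless versions and for
$(\CC^*)^{2n}$, and showed that it passes to products \cite{ah2}. Cotangent
bundles were recently treated by Huang and Kutzschebauch \cite{hk} under a
flexibility assumption on the base.

We settle the problem for the spaces of $G$-monopoles, that is, of based maps
$\PP^1\to G/B$, with the symplectic structure of \cite{fkmm}. We also settle it
for all the symplectic manifolds which arise as Coulomb branches \cite{bfn1} of
quivers without loops. The quiver may be wild, and the dimensions, framings and
masses are arbitrary. For quivers of finite or affine type, including the Jordan
quiver, the equality $L=A$ holds even when $\CM$ is singular. See
Theorem~\ref{main} and Corollaries~\ref{density} and~\ref{transitive}.

The last class contains the generalized affine Grassmannian slices of types
$ADE$ \cite{bfn2} and the bow varieties attached to quivers of affine type $A$
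\cite{nt}. The Calogero--Moser spaces come from the Jordan quiver with a
one-dimensional framing \cite{kn}. We do not know whether $L=A$ for all singular
Coulomb branches of wild quivers, or for all quivers with loops.

\subsection{}
Each of our varieties carries an integrable system $\Gamma\subset A$. For
monopoles it was introduced in \cite{fkmm}, and consists of the symmetric
functions of the points where the map meets the Schubert divisors. All the
functions in $\Gamma$ are complete, and some of them generate a torus action.
This forces $L$ to be closed under many products (\S\ref{second}). It then remains
to find enough locally nilpotent Hamiltonians, and to reach the functions of
weight zero. For Coulomb branches the main step is a residue identity which
expresses monopole operators through smaller ones. We show that when it fails to
do so for a quiver without loops, the Poisson structure degenerates somewhere.

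\subsection{}
Squares of Hamiltonians were used to produce products in \cite{ah2}.
Lemma~\ref{generators} is known, see \cite[Remark 6.7]{bfn1} and \cite{w}; we
recall its proof because we need the construction. Weekes \cite{w} proved that in
types $ADE$ the smallest monopole operators generate $A$ over $\Gamma$ as a
Poisson algebra, and the way we vary the dressings is taken from there.
Lemma~\ref{residue} gives a direct argument which also applies to other quivers.
The degree in Lemma~\ref{nilpotent} is a shift of the one in the monopole formula
\cite{chz}. The generators in \S\ref{monopoles} are those of the Borel Yangian,
cf.~\cite{fr}. Symplectic leaves of Coulomb branches are studied in \cite{sl}; we
prove directly the one fact about them that we need (Lemma~\ref{degenerate}).

\subsection{Notations}
A quiver has a finite set of vertices $I$ and finitely many arrows $e:i\to j$.
The standard basis of $\ZZ^I$ is $(\eps_i)$, and the Tits form is
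$$
q(m)=\sum_im_i^2-\sum_{e:i\to j}m_im_j.
$$
A quiver gauge theory is given by a dimension vector $v\in\NN^I$, a mass
$t_e\in\CC$ for each arrow, and a possibly empty list of framing masses
$z_{i,k}\in\CC$ for each vertex. Its Coulomb branch is the corresponding fiber of
the flavor deformation of \cite[\S3(viii)]{bfn1}. We write $m\le v$ if
$m_i\le v_i$ for all $i$.

\section{The Lie algebra of complete functions}\label{second}

\subsection{}
Our main result is the following.

\begin{thm}\label{main}
We have $L=A$ in each of the following cases.

$(a)$ $\CM$ is the space of $G$-monopoles of any charge, where $G$ is any almost
simple group.

$(b)$ $\CM$ is a Coulomb branch of a quiver without loops, and it is smooth and
symplectic.

$(c)$ $\CM$ is a Coulomb branch of a quiver such that $q(m)\ge0$ for all
$0\le m\le v$. This includes all quivers of finite or affine type.
\end{thm}

In this section we isolate three conditions which imply that $L=A$. They are
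verified for Coulomb branches in \S\ref{coulomb} and for monopoles in
\S\ref{monopoles}.

\subsection{}\label{setup}
Let $\Gamma\subset A$ be a subalgebra with $\{\Gamma,\Gamma\}=0$. Suppose that it
contains elements $h_i$, $i\in I$, such that
$$
A=\bigoplus_{\chi\in\ZZ^I}A_\chi,\qquad
A_\chi=\{a\in A:\ \{a,h_i\}=\chi_ia\ \text{ for all }i\}.
$$
If $\Gamma\subset L$, then $L$ is stable under the operators $\{\cdot,h_i\}$, so
it is the sum of the spaces $L_\chi=L\cap A_\chi$. We put
$$
L^\pm=\Gamma\oplus\bigoplus_{0\ne\chi\in\pm\NN^I}L_\chi.
$$

\begin{lem}\label{products}
Assume that $\Gamma\subset L$. Let $\gamma\in\Gamma$, and let
$x_1,\dots,x_k\in L$ have nonzero weights $\chi^1,\dots,\chi^k$ with a nonzero
sum $\chi$. Then $\gamma x_1\cdots x_k\in L$. In particular, $L^+$ and $L^-$ are
Poisson subalgebras of $A$.
\end{lem}

\begin{proof}
Let $x\in L$ have a nonzero weight, and choose a linear combination $h$ of the
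$h_i$ with $\{x,h\}=x$. If $x'\in L$ has the same weight as $x$, then
$2hx'=\{x',h^2\}\in L$. Taking $x'=\{x,\gamma\}$, we get
$$
\gamma x=\{x,h\gamma\}-h\{x,\gamma\}\in L.
$$
This is the case $k=1$, and from now on we may take $\gamma=1$. The case $k=2$
follows from it and from the identity
$$
xy=\{x,hy\}-h\{x,y\}.
$$
If $k>2$, then $\chi^j\ne\chi$ for some $j$, since otherwise $k\chi=\chi$. The
product of the factors other than $x_j$ has a nonzero weight, so it lies in $L$
by induction. Now we apply the case $k=2$.
\end{proof}

\begin{pr}\label{criterion}
Suppose that

$(\mathrm I)$ all the elements of $\Gamma$ are complete;

$(\mathrm{II})$ $L^+$ and $L^-$ generate $A$ as a commutative algebra;

$(\mathrm{III})$ $A_0=\Gamma+\sum_{\chi\ne0}\{A_\chi,A_{-\chi}\}$.

\noindent Then $L=A$.
\end{pr}

\begin{proof}
By (II), for $\chi\ne0$ the space $A_\chi$ is spanned by the products considered
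in Lemma~\ref{products}. Hence $A_\chi\subset L$. Now (III) gives $A_0\subset L$.
\end{proof}

\subsection{}
Let us call a $\Gamma$-submodule $V\subset A$ {\em small} if it is finitely
generated and $\{\Gamma,V\}\subset V$.

\begin{lem}\label{complete}
If the small modules generate $A$ as a Poisson algebra, then $(\mathrm I)$ holds.
\end{lem}

\begin{proof}
Let $V,V'$ be small. Then $V+V'$ and $VV'$ are small. So is
$VV'+\Gamma\{V,V'\}$: it is stable under $\{\Gamma,\cdot\}$ by the Jacobi
identity, and it is finitely generated because
$$
\{\gamma a,\gamma'b\}=\gamma\gamma'\{a,b\}+\gamma\{a,\gamma'\}b+
\gamma'a\{\gamma,b\}.
$$
Hence some small module contains generators of the commutative algebra $A$.
Choose generators $a_1,\dots,a_n$ of this module which include them. For
$\gamma\in\Gamma$ we have $\{\gamma,a_j\}=\sum_k\gamma_{jk}a_k$ with
$\gamma_{jk}\in\Gamma$. The functions $\gamma_{jk}$ are constant on any integral
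curve of $\{\gamma,\cdot\}$. Thus, in the closed embedding
$(a_1,\dots,a_n):\CM\to\CC^n$, the curve solves a linear system with constant
coefficients. It extends to an entire curve, which stays in $\CM$ by analytic
continuation.
\end{proof}

\section{The case of Coulomb branches}\label{coulomb}

\subsection{The coordinates}\label{coordinates}
Let $D=\bigsqcup_iD_i$ with $|D_i|=v_i$, and let $W$ be the product of the
symmetric groups of the $D_i$. A subset $S\subset D$ has a characteristic
function $1_S\in\ZZ^D$ and a dimension vector $\dim S=(|S\cap D_i|)_i$. We write
$W_\la$ and $W_S$ for stabilizers in $W$.

Consider the algebra $\widehat A=\CC(w_\rho)[u_\rho^{\pm1}]$, $\rho\in D$. For
$\la\in\ZZ^D$ put $u^\la=\prod u_\rho^{\la_\rho}$ and
$\pd_\la=\sum\la_\rho\,\pd/\pd w_\rho$. The Poisson bracket on $\widehat A$ is
\begin{equation}\label{bracket}
\{fu^\la,gu^\mu\}=(f\,\pd_\la g-g\,\pd_\mu f)\,u^{\la+\mu},\qquad f,g\in\CC(w).
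\end{equation}
The {\em support} of an element is the set of $\la$ such that $u^\la$ occurs in
it.

Let $\Phi$ be the list of the following functions: $w_\sigma-w_\rho+t_e$, where
$e:i\to j$, $\rho\in D_i$, $\sigma\in D_j$, $\rho\ne\sigma$; and
$w_\rho-z_{i,k}$, where $\rho\in D_i$. Let $\Delta$ be the set of the differences
$w_\rho-w_\sigma$, where $\rho\ne\sigma$ lie in the same $D_i$. Put
$$
r^\la=\prod_{\varphi\in\Phi}\varphi^{\max(0,-\pd_\la\varphi)}
\prod_{\beta\in\Delta}\beta^{-\max(0,\pd_\la\beta)}\cdot u^\la.
$$
For $0\le m\le v$ fix a subset $S$ of dimension $m$. The {\em monopole operators}
with a dressing $f\in\CC[w]^{W_S}$ are
$$
M^\pm_m(f)=\sum_{s\in W/W_S}s\bigl(f\,r^{\pm1_S}\bigr),\qquad
M_m^\pm=M_m^\pm(1).
$$

We use the following facts from \cite[\S\S5--6]{bfn1}, see also
\cite[Appendix A]{bfn2}. The coordinate ring $A$ of the Coulomb branch is a
finitely generated Poisson subalgebra of $\widehat A^W$, and:

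\smallskip
(A1) $A$ contains $\Gamma=\CC[w]^W$ and all the $M^\pm_m(f)$.

(A2) If $\la$ has the maximal Euclidean length in the support of $a\in A$, then
the $\la$-term of $a$ is $fr^\la$ for a polynomial $f\in\CC[w]^{W_\la}$.
\smallskip

\noindent
Both express the localization formula for the filtration of $A$ by orbit closures
in the affine Grassmannian, whose graded pieces are the $\CC[w]^{W_\la}$. They
hold for every value of the masses: in the flavor deformation the graded pieces
are free over the ring of masses, and no $r^\la$ specializes to zero.

We are in the situation of \S\ref{setup} with $h_i=\sum_{\rho\in D_i}w_\rho$. The
weight of $u^\la$ is $(\sum_{\rho\in D_i}\la_\rho)_i$. For $\gamma\in\Gamma$ we
have
\begin{equation}\label{dressing}
\gamma M_m^\pm(f)=M_m^\pm(\gamma f),\qquad
\{M_m^\pm(f),\gamma\}=\pm M_m^\pm(f\,\pd_{1_S}\gamma).
\end{equation}

\subsection{}\label{top}
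We say that $a\in A$ has the {\em top term} $fr^\la$ if its support lies in the
convex hull $\conv(W\la)$ and its $\la$-term is $fr^\la$. The points of this
polytope outside $W\la$ are shorter than $\la$. By (A2) we can therefore remove
the longest orbits from a support one at a time, and we get:

\smallskip
$(*)$ {\em Let $V$ be a subspace of $A_\chi$. Suppose that for all $\la$ of weight
$\chi$ and all $f\in\CC[w]^{W_\la}$ it contains an element with the top term
$fr^\la$. Then $V=A_\chi$.}
\smallskip

Call $\la,\mu$ {\em compatible} if $\la_\rho\mu_\rho\ge0$ and
$(\la_\rho-\la_\sigma)(\mu_\rho-\mu_\sigma)\ge0$ for all $\rho,\sigma\in D$. Then
each factor $\varphi$ from $\Phi$ or $\Delta$ enters $r^\la$ and $r^\mu$ with the
exponents $c\,\pd_\la\varphi$ and $c\,\pd_\mu\varphi$, for one and the same
$c\in\{0,-1\}$. By \eqref{bracket} this gives
\begin{equation}\label{compatible}
r^\la r^\mu=r^{\la+\mu},\qquad\{r^\la,r^\mu\}=0.
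\end{equation}
Moreover, $\la$ and $\mu$ lie in a common Weyl chamber, so
$\conv(W\la)+\conv(W\mu)=\conv(W(\la+\mu))$, and the vertex $\la+\mu$ decomposes
uniquely. Hence, for compatible $\la,\mu$, the top term of a product or of a
bracket is the product or the bracket of the top terms.

Any $\la$ is a sum of pairwise compatible vectors:
\begin{equation}\label{levels}
\la=\sum_{l\ge1}1_{S_l}-\sum_{l\ge1}1_{S_{-l}},\qquad
S_{\pm l}=\{\rho:\ \pm\la_\rho\ge l\}.
\end{equation}

\begin{lem}\label{generators}
Every $fr^\la$ with $f\in\CC[w]^{W_\la}$ is the top term of an element of $A$.
The elements $M^\pm_m(f)$ generate $A$ as a commutative algebra.
\end{lem}

\begin{proof}
The ring $\CC[w]^{W_\la}$ is generated by the power sums over the level sets of
$\la$ in the $D_i$. So it is generated by the rings $\CC[w]^{W_S}$, where $S$
runs over the sets in \eqref{levels}. By \eqref{compatible}, $fr^\la$ is then the
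top term of a sum of products of monopole operators. The second claim follows
from $(*)$.
\end{proof}

By \eqref{dressing}, the operators $M^\pm_m(f)$ with a fixed $m$ and a fixed sign
form a small module. So Lemmas~\ref{complete} and~\ref{generators} prove (I) for
every quiver.

\subsection{}
Condition (III) also holds for every quiver.

\begin{pr}\label{zero}
We have $A_0=\Gamma+\sum_{\chi\ne0}\{A_\chi,A_{-\chi}\}$.
\end{pr}

\begin{proof}
We apply $(*)$. The case $\la=0$ is covered by $\Gamma$. Let $\la\ne0$ have weight
zero. The vectors $\la^+=\max(\la,0)$ and $\la^-=\min(\la,0)$ are compatible and
have opposite nonzero weights. Put $\pd=\pd_{\la^-}$.

Let $C_\pm$ be the ring of $W_\la$-invariant polynomials in the $w_\rho$ with
$\pm\la_\rho>0$, and let $C=C_+C_-$. Let $\Gamma'$ be the ring generated by the
sums
$$
\pi_{i,k}=\sum_{\rho\in D_i,\ \la_\rho\le0}w_\rho^k.
$$
Then $\CC[w]^{W_\la}=C\,\Gamma'$ and $\pd\pi_{i,k}\in C$.

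Take $g_\pm\in C_\pm$ and $\gamma\in\Gamma'$. By Lemma~\ref{generators} there are
elements of $A$ with the top terms $g_+\gamma\,r^{\la^+}$ and $g_-r^{\la^-}$. By
\eqref{bracket} and \eqref{compatible} their bracket has the top term
$-g_+g_-(\pd\gamma)\,r^\la$. So it suffices to show that the $C$-module $J$
spanned by $\pd\Gamma'$ contains $\Gamma'$.

As $\la^-\ne0$, a multiple $h$ of some $\pi_{i,1}$ satisfies $\pd h=1$. Let $\pi$
be a product of $s$ of the $\pi_{i,k}$. For $n\ge0$ we have
$$
(n+1)h^n\pi=\pd(h^{n+1}\pi)-h^{n+1}\pd\pi.
$$
Here $\pd\pi$ is a $C$-linear combination of products of $s-1$ of the
$\pi_{i,k}$, and it vanishes if $s=0$. By induction on $s$ we get $h^n\pi\in J$
for all $n$. In particular, $\pi\in J$.
\end{proof}

\subsection{}
We turn to (II). The next lemma supplies complete functions of nonzero weight.

\begin{lem}\label{nilpotent}
Let $0\ne m\le v$. The derivation $\{M^\pm_m,\cdot\}$ of $A$ is locally nilpotent
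in the following two cases:

$(1)$ $m=\eps_i$, and there are no loops at $i$;

$(2)$ $q(m)=0$, and $q(n)\ge0$ for all $0\le n\le v$.
\end{lem}

\begin{proof}
Fix the sign. For a linear form $c$ on $\ZZ^D$ define
$$
\deg\sum f_\la u^\la=\max_\la\,\bigl(\deg f_\la+c(\la)\bigr),
$$
where the degree of a rational function is that of its numerator minus that of
its denominator. By \eqref{bracket}, $\deg\{a,b\}\le\deg a+\deg b-1$. The function
$d(\la)=\deg r^\la$ is piecewise linear, hence Lipschitz.

Let $\dim S=n$. The coefficient of $u^{1_S}$ in $r^{1_S}$ has the degree
$$
\sum_{e:i\to j}n_i(v_j-n_j)-\sum_in_i(v_i-n_i),
$$
which is $q(n)$ plus a linear function of $n$. The same is true for $r^{-1_S}$,
with another linear function. So we can choose $c$ such that
$d(\pm1_S)=q(\dim S)$ for all $S$ and for our sign. If $\pm\mu\in\NN^D$, then
\eqref{levels} gives
$$
d(\mu)=\sum_{l\ge1}q(n^l),\qquad n^l=\dim\{\rho:\ \pm\mu_\rho\ge l\}\le v.
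$$

Let $a\in A$, and suppose that $a_N=\{M^\pm_m,\cdot\}^Na$ is nonzero. On the one
hand,
$$
\deg a_N\le\deg a+N(q(m)-1).
$$
On the other hand, a longest point of the support of $a_N$ has the form
$\la+\mu$, where $\la$ is in the support of $a$, and $\pm\mu$ is a sum of $N$
vectors $1_S$ with $\dim S=m$. By (A2),
$$
\deg a_N\ge d(\la+\mu)\ge d(\mu)-C,
$$
where $C$ does not depend on $N$. In case (1) we have $q(m)=1$ and
$d(\mu)=\sum_l(n^l_i)^2\ge N$. In case (2) we have $q(m)=0$ and $d(\mu)\ge0$. In
both cases $N\le\deg a+C$.
\end{proof}

\subsection{}
Given monic polynomials $Q_j(x)$, $j\in I$, and a vertex $i$ without loops, put
$$
P_i(x)=\prod_{e:i\to j}Q_j(x-t_e)\prod_{e:j\to i}Q_j(x+t_e).
$$
For $g\in\CC[x]$ let $\varrho_i(g)$ be the sum of the residues of
$gP_iQ_i^{-2}\,dx$ at all the finite poles. Expansion at infinity shows that it
is a polynomial in the coefficients of the $Q_j$. If $\dim T=m$ and
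$Q_j=\prod_{\sigma\in T\cap D_j}(x-w_\sigma)$, then $\varrho_i(g)$ is a dressing
for $M^\pm_m$. We also put
$$
E_i^\pm(g)=\sum_{\rho\in D_i}g(w_\rho)\,r^{\pm1_\rho},
$$
which is a dressed operator $M^\pm_{\eps_i}$.

\begin{lem}\label{residue}
Let $0\le m\le v$, and let $i$ be a vertex without loops such that $m_i\ge1$. Then
$$
M^\pm_{m-\eps_i}E^\pm_i(g')\mp\{M^\pm_{m-\eps_i},E^\pm_i(g)\}=
\epsilon\,M^\pm_m(\varrho_i(g)),
$$
where the sign $\epsilon$ depends only on $m$ and $i$.
\end{lem}

\begin{proof}
Take the upper signs, and write $r_S$ for $r^{1_S}$. For distinct
$\sigma\in D_j$ and $\tau\in D_k$ put
$$
\kappa(\sigma,\tau)=(w_\sigma-w_\tau)^{-\delta_{jk}}
\prod_{e:j\to k}(w_\tau-w_\sigma+t_e).
$$
Then $r_S=u^{1_S}\prod_{\sigma\in S,\,\tau\notin S}\kappa(\sigma,\tau)$. Let
$\dim S=m-\eps_i$ and $\rho\in D_i$.

If $\rho\in S$, then $\{r_S,r_\rho\}=0$ by \eqref{compatible}. Hence
$\{r_S,g(w_\rho)r_\rho\}=g'(w_\rho)r_Sr_\rho$, and the pair $(S,\rho)$ contributes
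nothing to the left hand side.

If $\rho\notin S$, put $T=S\cup\{\rho\}$ and
$K=\prod_{\sigma\in S}\kappa(\sigma,\rho)\kappa(\rho,\sigma)$. Then
$r_Sr_\rho=Kr_T$. Since $\kappa(\sigma,\tau)$ depends only on $w_\sigma-w_\tau$,
formula \eqref{bracket} gives
$$
\{r_S,r_\rho\}=\sum_{\sigma\in S}\left(
\frac{\pd\log\kappa(\rho,\sigma)}{\pd w_\sigma}-
\frac{\pd\log\kappa(\sigma,\rho)}{\pd w_\rho}\right)r_Sr_\rho=
-\frac{\pd K}{\pd w_\rho}\,r_T.
$$
So this pair contributes $\frac{\pd}{\pd w_\rho}\bigl(g(w_\rho)K\bigr)r_T$. In
terms of the polynomials attached to $T$ we have
$$
K=\epsilon\,P_i(w_\rho)\prod_{\sigma\in S\cap D_i}(w_\rho-w_\sigma)^{-2},\qquad
\frac{\pd}{\pd w_\rho}\bigl(g(w_\rho)K\bigr)=
\epsilon\Res_{x=w_\rho}\frac{gP_i}{Q_i^2}\,dx.
$$
It remains to sum over $\rho\in T\cap D_i$ and over $T$.

For the lower signs put $\bar u_\sigma=u_\sigma^{-1}\prod_k(w_\sigma-z_{j,k})$,
$\sigma\in D_j$. In the variables $w,\bar u$ the bracket is given by
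\eqref{bracket} with the opposite sign, and
$r^{-1_S}=\bar u^{1_S}\prod_{\sigma\in S,\,\tau\notin S}\kappa(\tau,\sigma)$. The
same computation applies, with the same $K$.
\end{proof}

\subsection{}
For given $Q_j\in\CC[x]$, the numbers $\varrho_i(g)$ vanish for all $g$ if and
only if $Q_i^2$ divides $P_i$. Let us call a nonzero $m\in\NN^I$ {\em resonant}
if there exist monic $Q_j\in\CC[x]$ of degrees $m_j$ such that $Q_i^2$ divides
$P_i$ for every vertex $i$ without loops.

In this case $2m_i\le\sum_{e:i\to j}m_j+\sum_{e:j\to i}m_j$ at such vertices. At a
vertex with a loop this inequality is automatic. Multiplying by $m_i$ and summing,
we get
\begin{equation}\label{nonpositive}
q(m)\le0\quad\text{for every resonant }m.
\end{equation}

\begin{lem}\label{degenerate}
Suppose that the quiver has no loops and that some $m\le v$ is resonant. Then $A$
has a nonzero proper Poisson ideal. In particular, $\CM$ is not a symplectic
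manifold.
\end{lem}

\begin{proof}
Label the roots of the $Q_j$ as $x_\rho$, $\rho\in T$, where $\dim T=m$. For
$T'\subset T$ let $\Phi(T')$ consist of the members $w_\sigma-w_\rho+t_e$ of
$\Phi$ with $\rho,\sigma\in T'$ which vanish at $x$. Define
$\Delta(T')\subset\Delta$ in the same way, and put
$$
N(T')=|T'|+|\Delta(T')|-|\Phi(T')|.
$$
For $\rho\in T\cap D_i$ the order of $P_i$ at $x_\rho$ is the number of members of
$\Phi(T)$ involving $w_\rho$. It is at least twice the order of $Q_i$ at $x_\rho$.
Summing over $\rho\in T$ gives $N(T)\le0$. We replace $T$ by a minimal nonempty
subset with $N(T)\le0$. As there are no loops, $|T|\ge2$.

Fix $o\in T$. For $\rho\in T\setminus o$ put $\xi_\rho=w_\rho-w_o-x_\rho+x_o$. Let
$k$ be the field generated by $w_o$, $u^{1_T}$, and the $w_\rho,u_\rho$ with
$\rho\notin T$. The field $\CC(w,u)$ is freely generated over $k$ by the
$\xi_\rho,u_\rho$ with $\rho\in T\setminus o$. Let $\nu$ be the monomial valuation
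in these variables which is trivial on $k$ and satisfies
$$
\nu(\xi_\rho)=1,\qquad\nu(u^\la)=\frac12\sum_{\varphi\in\Phi(T)}\pd_\la\varphi.
$$
The last expression vanishes when $u^\la\in k$, so this makes sense. Put
$\mathfrak a=\{a:\ \nu(a)\ge1\}$. It is an ideal in the ring $B=k+\mathfrak a$,
and the elements of $B\setminus\mathfrak a$ are invertible in $B$.

Let us check that $A\subset B$. All the $w_\rho$ lie in $B$. The members of
$\Phi(T)$ and $\Delta(T)$ have valuation 1, and the other members of $\Phi$ and
$\Delta$ are units of $B$. If $S\cap T$ is empty or equals $T$, then only these
units occur in $r^{\pm1_S}$, and $u^{\pm1_S}\in k$. So $r^{\pm1_S}\in B$.
Otherwise
\begin{align*}
\nu(r^{\pm1_S})&=\frac12\sum_{\varphi\in\Phi(T)}|\pd_{1_S}\varphi|-
\frac12\sum_{\beta\in\Delta(T)}|\pd_{1_S}\beta|\\
&=\frac12\bigl(N(T\cap S)+N(T\setminus S)-N(T)\bigr)\ge1
\end{align*}
by the minimality of $T$. Now $A\subset B$ follows from Lemma~\ref{generators}.

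The derivations $u_\rho\,\pd/\pd u_\rho$ do not lower $\nu$, and the
$\pd/\pd w_\rho$ lower it by at most 1. Hence
$\{\mathfrak a,\mathfrak a\}\subset\mathfrak a$. The Hamiltonian vector field of
an element of $k$ is a $k$-linear combination of the $u_\rho\,\pd/\pd u_\rho$, of
$\pd_{1_T}$, and of the $\pd/\pd w_\rho$ with $\rho\notin T$. All of these
preserve $k$, kill the $\xi_\rho$, and multiply each $u_\rho$ by a constant. So
they do not lower $\nu$, and $\{k,\mathfrak a\}\subset\mathfrak a$.

Thus $A\cap\mathfrak a$ is a Poisson ideal of $A$. It does not contain 1, and it
contains the nonzero element $\prod_{s\in W}s(\xi_\rho)$ for
$\rho\in T\setminus o$. Its zero set is a nonempty proper subvariety preserved by
all the Hamiltonian vector fields. A connected symplectic manifold has no such
subvariety.
\end{proof}

\subsection{}
We can now finish the case of Coulomb branches.

\begin{proof}[Proof of Theorem~\ref{main} $(b)$, $(c)$]
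It remains to check (II). By Lemma~\ref{generators} it suffices to show that
$M^\pm_m(f)\in L^\pm$ for all $0\ne m\le v$ and all $f$. Put
$$
J_m=\{f\in\CC[w]^{W_S}:\ M^\pm_m(f)\in L^\pm\}.
$$
Recall that $L^\pm$ is a Poisson subalgebra containing $\Gamma$. By
\eqref{dressing}, $J_m$ is stable under multiplication by $\Gamma$ and by the
power sums over the sets $S\cap D_i$. So $J_m$ is an ideal. We prove that
$1\in J_m$ by induction on $\sum m_i$.

If $m=\eps_i$ for a vertex without loops, we use Lemma~\ref{nilpotent}(1). If $m$
is resonant, then we are not in case $(b)$, by Lemma~\ref{degenerate}. In case
$(c)$ we have $q(m)=0$ by \eqref{nonpositive}, and we use
Lemma~\ref{nilpotent}(2). Note that $\eps_i$ is resonant if there is a loop at
$i$.

For every other $m$ we have $\sum m_i\ge2$. By Lemma~\ref{residue} and the
induction hypothesis, $J_m$ contains $\varrho_i(g)$ for all $g$ and all the
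vertices $i$ without loops; if $m_i=0$, then $\varrho_i(g)=0$. Since $m$ is not
resonant, these polynomials have no common zero. Hence $1\in J_m$ by the
Nullstellensatz.
\end{proof}

\section{The case of $G$-monopoles}\label{monopoles}

For simply laced $G$ the monopole spaces are Coulomb branches \cite{bfn2}. The
argument of this section works for any $G$, which we may take simply connected.

\subsection{}\label{recall}
Let $H\subset B\subset G$ be a Cartan and a Borel subgroup, and let $I$ index the
simple roots. Let $\CM$ be the space of maps $(\PP^1,\infty)\to(G/B,B)$ of degree
$\alpha=\sum a_i\alpha_i\ne0$. We use the following facts from \cite{fkmm} and
\cite[\S1.4, Theorem 1.6, \S2]{bdf}.

The space $\CM$ is a smooth irreducible affine variety with a $B$-invariant
symplectic form. A map is represented by polynomials in $z$ with values in the
fundamental representations. Their coefficients generate the coordinate ring of
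the zastava space $Z\supset\CM$, and $A=\CC[Z][F^{-1}]$ for a function
$F\in\CC[Z]$.

The highest weight component of the $i$-th polynomial is a monic polynomial $Q_i$
of degree $a_i$, and the next component is a polynomial $R_i$ of smaller degree.
Let $w_{i,r}$ be the roots of $Q_i$, and let $y_{i,r}=R_i(w_{i,r})$. Consider the
covering of an open subset of $\CM$ on which all the $w_{i,r}$ are distinct and
ordered. By the factorization property, the functions $w,y$ identify it with the
product of a configuration space and the torus $\{y_{i,r}\ne0\}$.

There are positive integers $d_i,\check d_i$ such that $d_i\check d_i=d$ does not
depend on $i$, and modified coordinates $\mathbf y_{i,r}$, such that
\begin{equation}\label{darboux}
\{w_{i,r},\mathbf y_{j,s}\}=\check d_i\delta_{ij}\delta_{rs}\mathbf y_{j,s},\qquad
\{w,w\}=\{\mathbf y,\mathbf y\}=0,\qquad F=\prod\mathbf y_{i,r}^{d_i}.
\end{equation}
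The ratio $\mathbf y_{i,r}/y_{i,r}$ is a product of half-integral powers of
differences of the $w$'s.

Let $\Gamma$ be generated by the coefficients of the $Q_i$, and let
$h_i=-\check d_i^{-1}\sum_rw_{i,r}$. These functions generate the action of $H$,
which fixes $Q_i$ and scales $R_i$. So we are in the situation of \S\ref{setup},
and $R_i$ has the weight $\eps_i$.

Let $\tau=\sum\pd/\pd w_{i,r}$. This vector field generates the translations of
$z$, so it is locally nilpotent on $A$ and commutes with $H$. By \eqref{darboux},
\begin{equation}\label{translation}
\tau F=0,\qquad\{\cdot,F^{\pm1}\}=\pm d\,F^{\pm1}\tau.
\end{equation}
Hence $F^{-1}$ is complete. Its weight is a nonzero element of $-\NN^I$.

\subsection{}
Let $e_i=\sum_ry_{i,r}/Q_i'(w_{i,r})$ be the coefficient of $z^{a_i-1}$ in $R_i$.

\begin{lem}\label{unipotent}
The derivations $\{e_i,\cdot\}$ are locally nilpotent. The ring $\CC[Z]$ is
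generated by the images of $\Gamma$ under the products of these derivations.
\end{lem}

\begin{proof}
Lagrange interpolation and \eqref{darboux} give
$\{e_i,Q_j\}=\delta_{ij}\check d_iR_i$. A suitably normalized generator $\xi_i$ of
the action of the $i$-th simple root subgroup of $B$ has the same effect on the
$Q_j$. So $\eta=\xi_i-\{e_i,\cdot\}$ is a symplectic vector field which kills
$\Gamma$. The corresponding closed 1-form is a combination of the $dw_{i,r}$.
Being closed, it has coefficients which depend only on $w$. Hence $\eta$ is
$H$-invariant. But $\eta$ has the weight $\eps_i$, so $\eta=0$.

Now the first claim holds because root subgroups are unipotent. The second one
holds because the dual of a fundamental representation is spanned by the images
of the highest weight coordinate under the products of simple root vectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} $(a)$]
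By Lemma~\ref{unipotent}, $A$ is generated as a Poisson algebra by $\Gamma$, the
$e_i$ and $F^{-1}$. The module $\Gamma F^{-1}$ is small by \eqref{translation}.
Comparing the values at the roots of $Q_i$, we find
$$
\Bigl\{\sum_rw_{j,r}^k,\,R_i(z)\Bigr\}=
\delta_{ij}\,k\,\check d_i\,\bigl(z^{k-1}R_i(z)\bmod Q_i(z)\bigr).
$$
So the coefficients of $R_i$ generate a small module as well, and (I) follows from
Lemma~\ref{complete}.

The Poisson algebra $L^+$ contains $\Gamma$ and the $e_i$, hence it contains
$\CC[Z]$. Also $F^{-1}\in L^-$. This proves (II).

Finally, $\tau$ is locally nilpotent on $A_0$, and $\tau h_i$ is a nonzero constant
when $a_i\ne0$. Hence $\tau:A_0\to A_0$ is surjective. For $b\in A_0$ we have
$\tau b=d^{-1}\{F^{-1}b,F\}$ by \eqref{translation}. This proves (III).
\end{proof}

\section{Symplectic vector fields and symplectic leaves}

\subsection{}
The first cohomology of our varieties need not vanish, so there may be symplectic
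vector fields which are not Hamiltonian.

\begin{cor}\label{density}
Let $\CM$ be as in Theorem~\ref{main}, and suppose that it is smooth and
symplectic. Then it has the Hamiltonian and the symplectic density properties, in
both the algebraic and the holomorphic sense.
\end{cor}

\begin{proof}
The Hamiltonian statements follow from Theorem~\ref{main}, since regular functions
are dense among the holomorphic ones.

The variety $\CM$ is unirational. So a smooth compactification with a normal
crossing boundary has $H^1=0$, and its Picard group embeds into the integral
$H^2$. Taking residues, we see that $H^1(\CM,\CC)$ is spanned by the forms
$d\log\psi$, where $\psi$ is a unit of $A$. Hence every closed algebraic or
holomorphic 1-form is a combination of these forms plus the differential of a
function of the same kind. It remains to show that the symplectic vector fields
$\theta=\psi^{-1}\{\psi,\cdot\}$ are complete. We show that they are locally
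nilpotent.

Let $\CM$ be a Coulomb branch. Being a $W$-invariant unit of $\widehat A$, the
function $\psi$ is supported at a single $W$-invariant point $\la$. The
coefficients of $u^{\pm\la}$ in $r^{\pm\la}$ are polynomials. So (A2), applied to
$\psi$ and $\psi^{-1}$, shows that $\psi$ is a constant multiple of $u^\la$. Thus
$\theta=\pd_\la$. This derivation lowers the degree used in Lemma~\ref{nilpotent}
and does not enlarge supports. By (A2), the nonzero elements of $A$ supported in a
fixed finite set have degrees bounded below. So $\theta$ is locally nilpotent.

Let $\CM$ be a monopole space. On the covering of \S\ref{recall} we have
$\psi=f(w)\prod y_{i,r}^{n_i}$; the exponents do not depend on $r$ by symmetry.
Hence $\theta w_{i,r}=-\check d_in_i$, and $\theta$ is locally nilpotent on
$\Gamma$. The locally nilpotent derivations $\{e_i,\cdot\}$ and $\tau$ kill the
unit $\psi$. Therefore $\theta$ commutes with the $\{e_i,\cdot\}$, and
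$\theta F=0$ by \eqref{translation}. Now we apply Lemma~\ref{unipotent}.
\end{proof}

\subsection{}
The iterated singular loci split $\CM$ into smooth Poisson subvarieties. The
symplectic leaves of $\CM$ are by definition the leaves of these strata.

\begin{cor}\label{transitive}
Let $\CM$ be as in Theorem~\ref{main}, and let $X\subset\CM$ be a symplectic leaf
of positive dimension. The group generated by the flows of the complete functions
acts transitively on the ordered $k$-tuples of distinct points of $X$, for every
$k$.
\end{cor}

\begin{proof}
The flows preserve $X$, so they act on the manifold $X_k$ of such tuples, which is
connected. A regular function can be given arbitrary differentials along $X$ at
$k$ distinct points. Hence the Hamiltonian vector fields of the elements of $A$
span every tangent space of $X_k$. Since $A=L$, these fields lie in the Lie algebra
generated by the fields of the complete functions. By the Chow--Rashevskii theorem
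the action on $X_k$ is transitive.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ah1} R.~B.~Andrist, G.~Huang, {\em The symplectic holomorphic density
property for Calogero--Moser spaces}, arXiv:2301.09444.

\bibitem{ah2} R.~B.~Andrist, G.~Huang, {\em Direct products for the Hamiltonian
density property}, arXiv:2507.23075.

\bibitem{bdf} A.~Braverman, G.~Dobrovolska, M.~Finkelberg, {\em Gaiotto--Witten
superpotential and Whittaker D-modules on monopoles}, arXiv:1406.6671.

\bibitem{bfn1} A.~Braverman, M.~Finkelberg, H.~Nakajima, {\em Towards a
mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$
gauge theories, II}, Adv. Theor. Math. Phys. {\bf 22} (2018).

\bibitem{bfn2} A.~Braverman, M.~Finkelberg, H.~Nakajima, {\em Coulomb branches of
$3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian},
Adv. Theor. Math. Phys. {\bf 23} (2019).

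\bibitem{chz} S.~Cremonesi, A.~Hanany, A.~Zaffaroni, {\em Monopole operators and
Hilbert series of Coulomb branches of $3d$ $\mathcal N=4$ gauge theories},
J. High Energy Phys. (2014).

\bibitem{dw} F.~Deng, E.~F.~Wold, {\em Hamiltonian Carleman approximation and the
density property for coadjoint orbits}, arXiv:1911.09505.

\bibitem{fkmm} M.~Finkelberg, A.~Kuznetsov, N.~Markarian, I.~Mirkovi\'c, {\em A
note on the symplectic structure on the space of $G$-monopoles}, Comm. Math. Phys.
{\bf 201} (1999).

\bibitem{fr} M.~Finkelberg, L.~Rybnikov, {\em Quantization of Drinfeld Zastava in
type $A$}, J. Eur. Math. Soc. {\bf 16} (2014).

\bibitem{f} F.~Forstneri\v c, {\em Actions of $(\mathbb R,+)$ and $(\CC,+)$ on
complex manifolds}, Math. Z. {\bf 223} (1996).

\bibitem{fk} F.~Forstneri\v c, F.~Kutzschebauch, {\em The first thirty years of
Anders\'en--Lempert theory}, arXiv:2111.08802.

\bibitem{hk} G.~Huang, F.~Kutzschebauch, {\em Holomorphic approximation for
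Hamiltonian diffeomorphism groups via the symplectic density property},
arXiv:2610.13718.

\bibitem{kn} R.~Kodera, H.~Nakajima, {\em Quantized Coulomb branches of Jordan
quiver gauge theories and cyclotomic rational Cherednik algebras}, Proc. Sympos.
Pure Math. {\bf 98} (2018).

\bibitem{nt} H.~Nakajima, Y.~Takayama, {\em Cherkis bow varieties and Coulomb
branches of quiver gauge theories of affine type $A$}, Selecta Math. {\bf 23}
(2017).

\bibitem{w} A.~Weekes, {\em Generators for Coulomb branches of quiver gauge
theories}, arXiv:1903.07734.

\bibitem{sl} {\em Symplectic leaves of Coulomb branches}, preprint,
arXiv:2612.35032.

\end{thebibliography}

\end{document}
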